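\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\RQSym}{\mathrm{RQSym}}
\newcommand{\SSym}{\mathfrak{S}\mathrm{Sym}}
\newcommand{\HSym}{\mathfrak{H}\mathrm{Sym}}
\newcommand{\LSym}{\mathfrak{L}\mathrm{Sym}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\vep}{\varepsilon}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
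\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lmax}{lmax}
\DeclareMathOperator{\rmax}{rmax}

\begin{document}

\title[Signed permutations, lifts and pullbacks]{Signed permutations and the lifting of homomorphisms from weak quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Thibon and Yu lifted one Hopf algebra surjection $\varphi_1:\RQSym\to\QSym$, from weak to ordinary quasi-symmetric functions, to a surjection $\varphi_2$ from the Hopf algebra $\HSym$ of signed permutations to the Malvenuto-Reutenauer Hopf algebra $\SSym$. Their theorem concerns the weight $-1$ and fields of characteristic zero. We extend it, with closed formulas, to every weight and every commutative ring. We then show that every Hopf algebra homomorphism $\psi:\RQSym\to\QSym$ lifts, and we parameterize its lifts. There is always an injective lift. There is a surjective lift exactly when $\psi$ is surjective, and a bijective lift exactly when $\psi$ is surjective on primitive elements. In particular $\varphi_2$ can be replaced by an isomorphism.

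We also determine in what sense $\HSym$ is a pullback. The actual pullback of $\varphi_1$ and the descent map is a proper quotient of $\HSym$, spanned by lists of permutations. The square of Guo, Thibon and Yu is characterized up to isomorphism as the saturated cover of this pullback, and every $\psi$ has an essentially unique square with this property.
\end{abstract}

\subjclass[2020]{05E05, 16T30, 16T05}
\keywords{signed permutation, weak quasi-symmetric function, Malvenuto-Reutenauer Hopf algebra, quasi-shuffle product, cofree coalgebra, pullback}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the passage from homomorphisms between Hopf algebras of quasi-symmetric functions to homomorphisms between Hopf algebras of signed and ordinary permutations.

\subsection{Hopf algebras over quasi-symmetric functions}

The descent map $\cald_1$ presents Gessel's Hopf algebra $\QSym$~\cite{Ge} as a quotient of the Hopf algebra $\SSym$ of permutations~\cite{MR}. Yu, Guo and Thibon~\cite{YGT} found a second presentation $\varphi_1:\RQSym\to\QSym$, whose source is the Hopf algebra of weak quasi-symmetric functions. To relate the two, Guo, Thibon and Yu~\cite{GTY} constructed a Hopf algebra $\HSym_\lambda$ of signed permutations for each scalar $\lambda$, called the weight. Their main theorem~\cite[Theorem~3.3]{GTY} provides, over a field of characteristic zero, a commutative square of Hopf algebras
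\begin{equation}\label{eq:square}
\begin{split}
\xymatrix{
\HSym_{-1}\ar@{->>}[rr]^{\varphi_2}\ar@{->>}[d]_{\cald_2}&&\SSym\ar@{->>}[d]^{\cald_1}\\
\RQSym\ar@{->>}[rr]^{\varphi_1}&&\QSym.
}
\end{split}
\end{equation}
They describe its upper left corner informally as a ``pullback''.

This leaves three questions. First, does the square exist at all weights and over all rings? Invertible weights reduce to $-1$ by rescaling the negative letters, but rescaling says nothing about the other weights. Second, which homomorphisms can take the place of $\varphi_1$, and what can then be required of the top arrow? Third, does the square have a universal property? We answer all three.

Several earlier results are close to ours. The freeness and cofreeness of $\SSym$ are known from~\cite{MR,PR,AS}, and Aguiar and Sottile~\cite{AS} also split $\cald_1$ as a map of coalgebras. At weight zero, $\HSym_0$ is the Hopf algebra of $2$-colored permutations, whose structure and descent map were studied by Novelli and Thibon~\cite{NT}; see also~\cite{Yu}. Aliniaeifard and Li~\cite{AL} lifted one particular endomorphism of $\QSym$, the descent-to-peak map, to $\SSym$. Foissy~\cite{Fo} classified graded connected free and cofree Hopf algebras. In characteristic zero he also classified them up to ungraded isomorphism, which gives $\HSym_0\cong\SSym$ in that case. Our isomorphisms exist over any commutative ring and commute with prescribed homomorphisms. For surjections and embeddings of free cocommutative Hopf algebras, see~\cite{AGGSZ}.

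\subsection{Outline of the paper}

In Section~\ref{sec:structure} we show that $\HSym_\lambda$ is free and cofree over any commutative ring, and we exhibit infinitely many primitive elements among its free generators (Proposition~\ref{prop:structure}).

In Section~\ref{sec:squares} we construct the square~\eqref{eq:square} at every weight (Theorem~\ref{thm:weight}). Both new arrows come from one character, defined by left-to-right maxima. The vertical arrow is obtained by the method of Aguiar, Bergeron and Sottile~\cite{ABS}, and the horizontal one by conjugating an evident projection. The section ends with the main result, Theorem~\ref{thm:main}. It says that every homomorphism $\RQSym\to\QSym$ lifts, gives necessary and sufficient conditions for surjective and bijective lifts, and singles out a universal lift, which for $\varphi_1$ is $\varphi_2$.

Section~\ref{sec:covers} constructs homomorphisms one generator at a time, as in~\cite{Fo} and in the lifting lemma for Sullivan algebras~\cite{FHT}. The primitive generators killed by the descent maps leave enough freedom for a back-and-forth argument in the style of Cantor and Fra\"iss\'e~\cite{Fr} (Theorem~\ref{thm:saturated}).

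In Section~\ref{sec:pullback} we construct pullbacks, compute the one belonging to~\eqref{eq:square}, and prove the main result. The criteria for lifts are obtained there with any homomorphism of cofree Hopf algebras as the bottom row (Theorem~\ref{thm:general}).

\smallskip
\noindent{\bf Notations.}
Throughout, $\bfk$ is an arbitrary nonzero commutative ring, $\lambda\in\bfk$, and $0^0=1$. For a coalgebra $A$ with a distinguished group-like element $1$, let $A^+$ be the kernel of the counit $\epsilon$. Put $\rD a=\Delta a-a\ot1-1\ot a$ for $a\in A^+$, and let $P(A)=\ker\rD$ be the module of primitive elements. We call $A$ \name{connected} if each element of $A^+$ is killed by some iterate of $\rD$. All coalgebras and Hopf algebras are assumed connected, and pullbacks are taken among these. Coalgebra maps preserve $1$. A \name{homomorphism} is a homomorphism of Hopf algebras, not necessarily graded. Connected bialgebras have antipodes and bialgebra maps preserve them, so antipodes need no separate verification. Convolution is denoted by $*$.

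\section{Structure of the Hopf algebra of signed permutations}\label{sec:structure}

\subsection{Cofree coalgebras and triangular sequences}

For a module $V$, let $T(V)=\bigoplus_{r\geq0}V^{\ot r}$ with the deconcatenation coproduct, and let $\pr$ be its projection onto $V=P(T(V))$. We call a coalgebra or Hopf algebra \name{cofree} if it is isomorphic as a coalgebra to $T(V)$ with $V$ projective and countably generated. A \name{cocycle} of a coalgebra $A$ is an element $c\in A^+\ot A^+$ with $(\rD\ot\id)c=(\id\ot\rD)c$. We need the following standard facts.

\begin{lemma}\label{lem:cofree}
\begin{enumerate}[(a)]
\item For a coalgebra $A$ and a linear map $f:A^+\to V$, there is a unique coalgebra map $\widehat f:A\to T(V)$ with $\pr\widehat f=f$ on $A^+$. On $A^+$ it equals $\sum_{r\geq1}f^{\ot r}\rD^{(r-1)}$.
\item A coalgebra map between cofree coalgebras which is surjective (resp.\ bijective) on primitive elements is surjective (resp.\ bijective).
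\item Every cocycle of a cofree coalgebra lies in the image of $\rD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $T(V)^+$ onto $V^{\ot r}$ is $\pr^{\ot r}\rD^{(r-1)}$, which forces the formula in (a). The sum is finite on each element and defines a coalgebra map by coassociativity. By this formula, a coalgebra map $F:T(V)\to T(V')$ sends $v_1\cdots v_r$ to the tensor $F(v_1)\cdots F(v_r)$ plus shorter tensors. This gives (b) by induction on $r$.

For (c), put $\kappa(s\ot t)=\pr(s)\,t$ for $s,t\in T(V)^+$, the product being concatenation. Then $\kappa\rD=\id-\pr$ and $\rD\kappa=\pr\ot\id+(\kappa\ot\id)(\id\ot\rD)$. Hence a cocycle $c$ satisfies $\rD\kappa c=(\pr\ot\id)c+(\kappa\rD\ot\id)c=c$.
\end{proof}

\begin{defn}
A \name{triangular sequence} of a Hopf algebra $A$ is a finite or infinite sequence $a_1,a_2,\ldots$ in $A^+$ which generates $A$ freely as an associative algebra and satisfies $\rD a_n\in A_{n-1}^+\ot A_{n-1}^+$ for all $n$. Here $A_n$ is the subalgebra generated by $a_1,\ldots,a_n$. If such a sequence exists, $A$ is called \name{triangular}.
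\end{defn}

Each $A_n$ is a direct summand of the module $A$ and a subbialgebra. A graded Hopf algebra which is free on finitely many generators of each positive degree is triangular.

\subsection{Free generators and cofreeness}

We consider words in the nonzero integers whose letters have distinct absolute values. The empty word is $\imath$ and the length of $w$ is $\ell(w)$. A word is \name{positive} or \name{negative} if all its letters are; $\imath$ is both. The standardization $\st(w)$ keeps the signs and replaces the absolute values by $1,\ldots,\ell(w)$ in the same relative order. It preserves the usual order among the letters. The \name{signed permutations} are the words fixed by $\st$. We write $a^-$ for $-a$.

For letters $a,b$, let $a\bullet b$ be the letter $\max(a,b)$ if both are negative, and the zero vector otherwise. The quasi-shuffle product has unit $\imath$ and satisfies
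\begin{equation}\label{eq:qsh}
ua\star vb=(u\star vb)a+(ua\star v)b+\lambda(u\star v)(a\bullet b).
\end{equation}
The Hopf algebra $\HSym_\lambda$ has the signed permutations as a basis, with
\[
\sigma\,\overline\star\,\tau=\st(\sigma\star\tau[\ell(\sigma)]),\qquad
\Delta\sigma=\sum_{\sigma=uv}\st(u)\ot\st(v),
\]
where $\tau[m]$ is obtained by adding $m$ to all absolute values. This is the definition of~\cite[Theorem~2.5 and Corollary~4.2]{GTY}. Indeed, a merger there retains the letter of $\sigma$, which is the larger of the two negative letters. The bialgebra axioms are identities in $\mathbb Z[\lambda]$, so they hold over $\bfk$. The permutations span the Hopf subalgebra $\SSym$.

The \name{degree} of a signed permutation is its number of positive letters. Unlike the length, it is a Hopf algebra grading for every $\lambda$.

For $n\geq4$ and $1\leq m\leq n$, let $\sigma_{n,m}$ and $\tau_{n,m}$ be obtained from the permutations
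\[
(2,n,n-1,\ldots,4,1,3)\quad\text{and}\quad(3,n,n-1,\ldots,4,1,2)
\]
by negating their last $n-m$ letters. Put
\[
z_{n,m}=\sigma_{n,m}-\tau_{n,m}.
\]
No proper prefix or suffix contains both absolute values $2$ and $3$. Hence corresponding proper prefixes and suffixes of the two words have the same standardization, and $z_{n,m}$ is primitive of degree $m$.

The next proof follows the familiar one for $\SSym$ and $\HSym_0$~\cite{PR,AS,NT}.

\begin{prop}\label{prop:structure}
The Hopf algebras $\HSym_\lambda$ and $\SSym$ are cofree. Moreover, $\HSym_\lambda$ has a triangular sequence $\calx$ of homogeneous elements which contains every $z_{n,m}$, and whose terms lying in $\SSym$ form a triangular sequence of $\SSym$.
\end{prop}

\begin{proof}
Let $\sigma\times\tau$ be the concatenation of $\sigma$ and $\tau[\ell(\sigma)]$. Every signed permutation factors uniquely as $\sigma=\sigma^1\times\cdots\times\sigma^r$ with nonempty indecomposable factors. By an inversion we mean an inversion of the word of absolute values.

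The product $\sigma^1\,\overline\star\cdots\overline\star\,\sigma^r$ equals $\sigma$, plus signed permutations of the same length with more inversions, plus a combination of shorter ones. By unitriangularity the indecomposables generate $\HSym_\lambda$ freely, and a signed permutation of length $n$ is a polynomial in indecomposables of length at most $n$. Listing the indecomposables by increasing length therefore gives a triangular sequence. Both $\sigma_{n,m}$ and $\tau_{n,m}$ are indecomposable, because the absolute value $n$ precedes $1$. Replacing each $\sigma_{n,m}$ by $z_{n,m}$ gives $\calx$.

Let $f$ be the coordinate projection of $\HSym_\lambda^+$ onto the span $V$ of the indecomposables. Identify $T(V)$ with $\HSym_\lambda$ as a module by means of $\times$. Then $\widehat f(\sigma)$ is the sum of the $\st(u_1)\times\cdots\times\st(u_r)$ over the factorizations $\sigma=u_1\cdots u_r$ with all $\st(u_i)$ indecomposable. Exactly one of these has no inversion between different factors, and it contributes $\sigma$. All other terms have fewer inversions. So $\widehat f$ is bijective.

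Both arguments restrict to $\SSym$.
\end{proof}

\section{Commutative squares over the descent map}\label{sec:squares}

In this section we construct the square at an arbitrary weight and then state the main result.

\subsection{Weak quasi-symmetric functions}

We recall what is needed from~\cite{YGT}. Extend the addition of $\mathbb N$ to the commutative monoid $\widetilde{\mathbb N}=\mathbb N\cup\{\vep\}$ by $0+\vep=\vep+\vep=\vep$ and $n+\vep=n$ for $n\geq1$. Among the power series with exponents in $\widetilde{\mathbb N}$, the elements
\[
M_\alpha=\sum_{j_1<\cdots<j_r}x_{j_1}^{\alpha_1}\cdots x_{j_r}^{\alpha_r},\qquad
\alpha=(\alpha_1,\ldots,\alpha_r),\quad\alpha_i\in\widetilde{\mathbb N}\setminus\{0\},
\]
form a basis of a subalgebra $\RQSym$. Deconcatenation of $\alpha$ makes it a cofree Hopf algebra, whose primitive elements have the basis $M_{(\vep)},M_{(1)},M_{(2)},\ldots$. The $M_\alpha$ with no part $\vep$ span the cofree Hopf subalgebra $\QSym$. We grade both by the sum of the integer parts of $\alpha$.

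Let $\overline\alpha$ be $\alpha$ with its parts $\vep$ removed, and let $\ell_\vep(\alpha)$ be the number of these parts. By~\cite[Theorem~3.8]{YGT}, a homomorphism $\varphi_1:\RQSym\to\QSym$ is given by $\varphi_1(1)=1$ and
\[
\varphi_1(M_\alpha)=\begin{cases}(-1)^{\ell_\vep(\alpha)}M_{\overline\alpha},&\text{if }\alpha_1\neq\vep,\\0,&\text{if }\alpha_1=\vep.\end{cases}
\]
All these structures are defined over $\mathbb Z$, hence over $\bfk$.

By~\cite[Theorem~5.4]{GTY}, the left arrow of~\eqref{eq:square} is
\begin{equation}\label{eq:D2}
\cald_2(\sigma)=\sum_{\substack{j_1\leq\cdots\leq j_n\\ \sigma_i>\max(0,\sigma_{i+1})\Rightarrow j_i<j_{i+1}}}\ \prod_{\sigma_i>0}x_{j_i}\prod_{\sigma_i<0}x_{j_i}^{\vep},\qquad n=\ell(\sigma).
\end{equation}
Its restriction to $\SSym$ is $\cald_1$. The top arrow $\varphi_2$ fixes $\imath$. It sends $uwv$ to $(-1)^{\ell(v)}\st(w)$ when $u,v$ are negative, $w\neq\imath$ is positive and $\ell(v)\leq1$. It kills all other signed permutations.

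\subsection{The square at an arbitrary weight}

Let $\lmax(w)$ and $\rmax(w)$ be the numbers of left-to-right and of right-to-left maxima of $w$, for the usual order on $\mathbb Z$. Put $\max\imath=-\infty$. Define a linear form on words by
\[
\zeta(w)=\begin{cases}(-\lambda)^{\ell(w)-\lmax(w)},&\text{if $w=uv$ with $u$ negative and $v$ positive and increasing,}\\0,&\text{otherwise.}\end{cases}
\]
It is invariant under standardization.

\begin{lemma}\label{lem:zeta}
The form $\zeta$ is a character of $\HSym_\lambda$.
\end{lemma}

\begin{proof}
Put $q(m)=-\lambda$ for $m<0$ and $q(m)=0$ for $m>0$. Let $c(m,a)$ be $1$ if $a>m$ and $q(m)$ if $a<m$. Then $\zeta(ua)=\zeta(u)c(\max u,a)$.

We prove by induction on the total length that $\zeta$ is multiplicative for $\star$ on words with no absolute value in common. This is clear if one word is empty. Consider $ua$ and $vb$, and let $m=\max u$ and $m'=\max v$. Every word in a quasi-shuffle product contains the largest letter of the two factors. Hence Eq.~\eqref{eq:qsh} and the induction hypothesis give $\zeta(ua\star vb)=\zeta(u)\zeta(v)K$ with
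\begin{align*}
K={}&c(m',b)\,c(\max(m,m',b),a)+c(m,a)\,c(\max(m,m',a),b)\\
&+\lambda\theta\,c(\max(m,m'),\max(a,b)).
\end{align*}
Here $\theta=1$ if $a,b<0$, and $\theta=0$ otherwise. We must show that $K=c(m,a)c(m',b)$. By symmetry we may assume that the largest of $m,m',a,b$ is $a$ or $m$.

If it is $a$, then $c(m,a)=1$ and $K=c(m',b)+q(a)+\lambda\theta=c(m',b)$.

If it is $m$, then $c(m,a)=q(m)$ and $K=q(m)c(m',b)+q(m)(q(m)+\lambda\theta)$. For $m>0$ the last summand vanishes since $q(m)=0$. For $m<0$ it vanishes since $\theta=1$.
\end{proof}

Let $\chi$ be the character which agrees with $\zeta$ in degree zero and vanishes in positive degrees. Its convolution inverse $\overline\chi$ is also a character vanishing in positive degrees.

\begin{lemma}\label{lem:inverse}
Put $\rho(w)=(-\lambda)^{\ell(w)-\rmax(w)}(-1-\lambda)^{\rmax(w)}$. For a negative word $aw$ with first letter $a$, we have
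\[
\overline\chi(aw)=\begin{cases}-\rho(w),&\text{if }a>\max w,\\0,&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the form on negative words given by the right-hand side and $\gamma(\imath)=1$. Then $\rho(aw)=\gamma(aw)-\lambda\rho(w)$, so by induction
\[
\rho(w)=\sum_{w=w'w''}(-\lambda)^{\ell(w')}\gamma(w'').
\]
Write a nonempty negative word as $umw$, where $m$ is its largest letter. The form $\gamma$ kills the suffixes longer than $mw$. Therefore
\[
(\chi*\gamma)(umw)=-\chi(u)\rho(w)+\chi(u)\sum_{w=w'w''}(-\lambda)^{\ell(w')}\gamma(w'')=0.\qedhere
\]
\end{proof}

For a word $u\neq\imath$, let $\wt u$ be its number of positive letters if this is nonzero, and $\vep$ otherwise. Put $\wt\imath=0$. Define linear maps on $\HSym_\lambda$ by
\begin{align}
\cald_2^\lambda(\sigma)&=\sum_{\substack{\sigma=u_1\cdots u_r\\u_i\neq\imath}}\zeta(u_1)\cdots\zeta(u_r)\,M_{(\wt u_1,\ldots,\wt u_r)},\label{eq:Dl}\\
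\varphi_2^\lambda(\sigma)&=\begin{cases}\chi(u)\overline\chi(v)\st(w),&\text{if $\sigma=uwv$ with $u,v$ negative, $w\neq\imath$ positive,}\\ \epsilon(\sigma)\imath,&\text{otherwise.}\end{cases}\label{eq:phil}
\end{align}
For example, $\cald_2^\lambda(12^-3^-)=M_{(1,\vep,\vep)}-\lambda M_{(1,\vep)}$ and $\varphi_2^\lambda(12^-3^-)$ is $1+\lambda$ times the permutation $1$.

\begin{theorem}\label{thm:weight}
For every $\bfk$ and $\lambda$, the maps $\cald_2^\lambda:\HSym_\lambda\to\RQSym$ and $\varphi_2^\lambda:\HSym_\lambda\to\SSym$ are degree-preserving homomorphisms, and $\cald_1\varphi_2^\lambda=\varphi_1\cald_2^\lambda$. They restrict on $\SSym$ to $\cald_1$ and to the identity. For $\lambda=-1$ they are $\cald_2$ and $\varphi_2$.
\end{theorem}

\begin{proof}
Both maps clearly preserve the degree. By Lemma~\ref{lem:cofree}(a), $\cald_2^\lambda$ is a coalgebra map. Every term of $\sigma\,\overline\star\,\tau$ has $\wt$ equal to $\wt\sigma+\wt\tau$. So $\xi_j(\sigma)=\zeta(\sigma)x_j^{\wt\sigma}$ is multiplicative by Lemma~\ref{lem:zeta}. The truncation of $\cald_2^\lambda$ to the variables $x_1,\ldots,x_N$ is $\xi_1*\cdots*\xi_N$, which is multiplicative because the target is commutative. As $N$ is arbitrary, $\cald_2^\lambda$ is a homomorphism.

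The signed permutations having a negative letter span an ideal and coideal. Killing them gives a homomorphism $p:\HSym_\lambda\to\SSym$, and Eq.~\eqref{eq:phil} says that
\begin{equation}\label{eq:conj}
\varphi_2^\lambda=\chi*p*\overline\chi.
\end{equation}
This map is multiplicative because $\chi$ and $\overline\chi$ are scalar characters. It is a coalgebra map because $\overline\chi*\chi=\chi*\overline\chi=\epsilon$.

For $\lambda=-1$, the value $\zeta(u)$ is $0$ if $u_i>\max(0,u_{i+1})$ for some $i$, and is $1$ otherwise. The same holds for all $\lambda$ if $u$ is positive. Grouping equal indices in Eq.~\eqref{eq:D2} then gives Eq.~\eqref{eq:Dl}. For $\lambda=-1$ we also have $\chi=1$ on negative words, while Lemma~\ref{lem:inverse} gives $\overline\chi(v)=1,-1,0$ for negative $v$ of length $0$, $1$, at least $2$. This proves the last two assertions.

It remains to prove commutativity. Let $\zeta_R(M_\alpha)$ be $1$ if $\alpha$ has at most one part and $0$ otherwise, so that $\zeta_R\cald_2^\lambda=\zeta$. If $t\in\QSym$ has degree $n\geq1$, then $\pr t=\zeta_R(t)M_{(n)}$. By Lemma~\ref{lem:cofree}(a) it is thus enough to compare the two composites after applying $\zeta_R$. Since $\zeta=\chi*(\zeta p)$, Eq.~\eqref{eq:conj} gives
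\[
\zeta_R\cald_1\varphi_2^\lambda=\chi*(\zeta p)*\overline\chi=\zeta*\overline\chi.
\]
Let $\eta$ be the degree zero part of $\zeta_R$. Its convolution inverse $\overline\eta$ sends $M_{(\vep^j)}$ to $(-1)^j$ and kills the other $M_\alpha$. We have $\zeta_R\varphi_1=\zeta_R*\overline\eta$, since on nonempty $\alpha$ both sides equal $(-1)^j$ if $\alpha=(s,\vep^j)$ with $s$ a positive integer, and vanish otherwise. From $\eta\cald_2^\lambda=\chi$ we get $\overline\eta\cald_2^\lambda=\overline\chi$. Hence $\zeta_R\varphi_1\cald_2^\lambda=\zeta*\overline\chi$ as well.
\end{proof}

\subsection{The square over an arbitrary homomorphism}

A \name{lift} of a homomorphism $\psi:\RQSym\to\QSym$ is a homomorphism $\Psi$ making the square
\begin{equation}\label{eq:general}
\begin{split}
\xymatrix{
\HSym_\lambda\ar@{-->}[rr]^{\Psi}\ar[d]_{\cald_2^\lambda}&&\SSym\ar[d]^{\cald_1}\\
\RQSym\ar[rr]^{\psi}&&\QSym
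}
\end{split}
\end{equation}
commute. The following notion serves to single out one lift.

\begin{defn}
A \name{cover} is a homomorphism $D:B\to C$ of cofree Hopf algebras with $D(P(B))=P(C)$. It is \name{saturated} if $B$ has a triangular sequence with infinitely many terms in
\[
W(D):=P(B)\cap\ker D.
\]
\end{defn}

Covers are surjective by Lemma~\ref{lem:cofree}(b). We will see in Proposition~\ref{prop:pullback} that $\psi$ and $\cald_1$ have a pullback $E_\psi$. A lift is called \name{universal} if the induced homomorphism $\HSym_\lambda\to E_\psi$ is a saturated cover.

\begin{theorem}\label{thm:main}
Let $\bfk$ be any nonzero commutative ring, $\lambda$ any element of $\bfk$, and $\psi:\RQSym\to\QSym$ any homomorphism.
\begin{enumerate}[(a)]
\item The homomorphism $\psi$ has a lift, and even an injective one. Its lifts are parameterized bijectively by the functions $\calx\to W(\cald_1)$.
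\item It has a surjective lift if and only if it is surjective. It has a bijective lift if and only if it maps $P(\RQSym)$ onto $P(\QSym)$.
\item It has a universal lift. This can be chosen to preserve the degree if $\psi$ does, and to be the identity on $\SSym$ if $\psi$ is the identity on $\QSym$.
\item Let $\Psi$ be a universal lift. For every triangular Hopf algebra $A$ and all homomorphisms $f:A\to\RQSym$ and $G:A\to\SSym$ with $\psi f=\cald_1G$, there is an injective homomorphism $J:A\to\HSym_\lambda$ with $\cald_2^\lambda J=f$ and $\Psi J=G$. If $A=\HSym_\mu$ for some $\mu\in\bfk$, $f=\cald_2^\mu$ and $G$ is a universal lift, then $J$ can be chosen bijective.
\item The map $\varphi_2^\lambda$ is a universal lift of $\varphi_1$. No lift of $\varphi_1$ makes~\eqref{eq:general} a pullback square.
\end{enumerate}
\end{theorem}

The proof occupies the next two sections. By (c) and (d), each $\psi$ determines one universal square up to isomorphism, independently of the weight. By (e), the square determined by $\varphi_1$ is~\eqref{eq:square}. By (b), $\varphi_1$ also lifts to an isomorphism $\HSym_\lambda\cong\SSym$, which of course cannot preserve the degree.

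\begin{exam}
The two conditions in (b) are different. Over $\mathbb Q$, Hoffman's exponential~\cite{HI} identifies $\RQSym$ and $\QSym$ with the shuffle Hopf algebras on $\{\vep,1,2,\ldots\}$ and $\{1,2,\ldots\}$. Their multigraded duals are free algebras on primitive generators $y_a$. The homomorphism $y_n\mapsto y_\vep y_n-y_ny_\vep$ between these duals is injective, because the images of the monomials have the distinct leading words $y_\vep y_{n_1}\cdots y_\vep y_{n_r}$. Its transpose is a surjective homomorphism $\RQSym\to\QSym$ which kills every primitive element.
\end{exam}

\section{Covers and the lifting of homomorphisms}\label{sec:covers}

This section establishes the lifting, embedding and uniqueness properties of covers. We first check that they apply to the descent maps.

\begin{prop}\label{prop:descent}
The maps $\cald_1$ and $\cald_2^\lambda$ are saturated covers, and $\cald_2^\lambda(z_{n,m})=0$ for all $n,m$.
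\end{prop}

\begin{proof}
The $\times$-products of decreasing permutations span a subcoalgebra of $\SSym$, and exactly one of them has any given length and descent set. So $\cald_1$ maps them bijectively onto the fundamental basis, and hence maps this subcoalgebra isomorphically onto $\QSym$ (compare~\cite{AS}). Thus each $M_{(n)}$ is the image of a primitive element of $\SSym$. Since also $\cald_2^\lambda(1^-)=M_{(\vep)}$, both maps are covers.

The element $\cald_2^\lambda(z_{n,m})$ is primitive, so it equals $\zeta(z_{n,m})M_{(m)}$. If $m<n$, then both $\sigma_{n,m}$ and $\tau_{n,m}$ have a positive letter before a negative one. If $m=n$, then both are positive and not increasing. In either case $\zeta$ vanishes on both. Proposition~\ref{prop:structure} now shows that the two covers are saturated.
\end{proof}

Let $D:B\to C$ be a cover and $W=W(D)$. The module $P(B)$ is a direct summand of $B^+$, and $P(C)$ is projective. So $W$ is projective and countably generated, and we may fix a linear projection $\omega:B^+\to W$. The map
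\begin{equation}\label{eq:split}
(D,\omega):P(B)\longrightarrow P(C)\oplus W
\end{equation}
is then bijective.

\begin{lemma}\label{lem:step}
Let $(a_n)$ be a triangular sequence of $A$, and let $f:A\to C$ be a homomorphism. Let $F:A_n\to B$ be a homomorphism with $DF=f$ on $A_n$. For each $w\in W$ there is a unique $y\in B^+$ with
\begin{equation}\label{eq:step}
\rD y=(F\ot F)\rD a_{n+1},\qquad Dy=f(a_{n+1})
\end{equation}
and $\omega y=w$. Moreover, $a_{n+1}\mapsto y$ extends $F$ to a homomorphism $A_{n+1}\to B$ with $DF=f$ if and only if $y\in B^+$ satisfies Eq.~\eqref{eq:step}.
\end{lemma}

\begin{proof}
By coassociativity, $\rD a_{n+1}$ is a cocycle of $A_n$. Its image under $F\ot F$ is a cocycle of $B$, hence equals $\rD y_0$ for some $y_0\in B^+$ by Lemma~\ref{lem:cofree}(c). Then $f(a_{n+1})-Dy_0$ is primitive. The three conditions on $y$ say that $y-y_0$ is primitive and has image $(f(a_{n+1})-Dy_0,\,w-\omega y_0)$ under the bijection~\eqref{eq:split}. This proves the first assertion. The second holds because $A_{n+1}$ is free and the required identities between algebra maps can be checked on generators.
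\end{proof}

\begin{prop}\label{prop:lift}
Let $D:B\to C$ be a cover, $(a_n)$ a triangular sequence of $A$, and $f:A\to C$ a homomorphism. For every sequence $(w_n)$ in $W(D)$ there is a unique homomorphism $F:A\to B$ with $DF=f$ and $\omega F(a_n)=w_n$ for all $n$.

Suppose in addition that $A,B,C$ are graded, that $D,f,\omega$ preserve the degree, and that $a_n$ and $w_n$ are homogeneous of the same degree for all $n$. Then $F$ preserves the degree.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:step} inductively. In the graded case, the component of $y$ in the degree of $a_{n+1}$ satisfies the same three conditions as $y$, so it equals $y$.
\end{proof}

\begin{theorem}\label{thm:saturated}
Let $D:B\to C$ be a saturated cover, $A$ a triangular Hopf algebra, and $f:A\to C$ a homomorphism.
\begin{enumerate}[(a)]
\item There is an injective homomorphism $F:A\to B$ with $DF=f$.
\item If $f$ is also a saturated cover, then $F$ can be chosen bijective.
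\end{enumerate}
\end{theorem}

\begin{proof}
Fix triangular sequences of $A$ and $B$, called the original ones. Choose that of $B$ with infinitely many terms in $W(D)$ and, in case (b), that of $A$ with infinitely many terms in $W(f)$. After $n$ steps we will have triangular sequences
\[
(a_1,\ldots,a_n,\ \text{tail})\ \text{ of }A,\qquad (b_1,\ldots,b_n,\ \text{tail})\ \text{ of }B
\]
with two properties. Each tail is the original sequence with finitely many terms deleted. The assignment $a_i\mapsto b_i$ defines a Hopf algebra isomorphism $F_n:A_n\to B_n$ with $DF_n=f$. The terms $a_i,b_i$ with $i\leq n$ will not be changed afterwards.

A \name{forward step} is performed as follows. Remove the first term from the tail of $A$ and call it $a_{n+1}$. By Lemma~\ref{lem:step} there is $y\in B^+$ satisfying Eq.~\eqref{eq:step} for $F_n$. Choose a term $z\in W(D)$ of the tail of $B$ so late that $y$ is a polynomial in the terms preceding $z$ in the current sequence. Put
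\[
b_{n+1}=y+z
\]
and delete $z$ from the tail. The substitution $z\mapsto y+z$, fixing the other generators, is an algebra automorphism of $B$. So the new sequence generates $B$ freely.

The new sequence is also triangular. Indeed, $\rD b_{n+1}=\rD y\in B_n^+\ot B_n^+$. A term of the tail which stood before $z$ retains all its predecessors. For a term which stood after $z$, the new predecessors generate the same subalgebra as the old ones. Finally, $b_{n+1}$ satisfies Eq.~\eqref{eq:step} because $z\in W(D)$. Thus $F_{n+1}$ has the required properties.

For (a), perform only forward steps, stopping if the sequence of $A$ is exhausted. Then $A=\bigcup A_n$, and the union of the maps $F_n$ is injective.

For (b), alternate forward steps with backward steps, in which $(A,f,F_n)$ and $(B,D,F_n^{-1})$ exchange roles. We obtain an isomorphism $\bigcup A_n\to\bigcup B_n$. We claim that every original term $z$ of $B$ lies in $\bigcup B_n$, and argue by induction on its original position. Each backward step removes the first term of the tail of $B$, so $z$ is removed at some step. At that step either $z$ becomes one of the $b_i$, or $y+z$ does, where $y$ is a polynomial in earlier $b_j$ and in original terms preceding $z$. The claim follows. Hence $\bigcup B_n=B$, and by symmetry $\bigcup A_n=A$.
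\end{proof}

\begin{coro}\label{coro:all}
Every cofree Hopf algebra $C$ has saturated covers $\SSym\to C$ and $\HSym_\lambda\to C$, and any two saturated covers of $C$ are isomorphic over $C$. Every triangular Hopf algebra embeds in $\SSym$.
\end{coro}

\begin{proof}
The counit $C\to\bfk$ is a cover with $W=P(C)$. Apply Proposition~\ref{prop:lift} to it and to the counit of $\SSym$ or $\HSym_\lambda$. Assign the value $0$ to the $z_{n,n}$ with $n$ even, and a generating family of $P(C)$ to those with $n$ odd. Since $z_{n,n}$ is primitive, its image is the assigned value. So we obtain a saturated cover. The other assertions follow from Theorem~\ref{thm:saturated}, the last one with $C=\bfk$.
\end{proof}

For $C=\bfk$, the corollary says that a cofree Hopf algebra with infinitely many primitive terms in a triangular sequence is isomorphic to $\SSym$. For graded Hopf algebras of finite type over a field of characteristic zero, this special case is due to Foissy~\cite{Fo}.

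\section{Pullbacks and the universality of $\varphi_2$}\label{sec:pullback}

We now construct pullbacks of covers and use them to finish the proof of Theorem~\ref{thm:main}.

\subsection{Pullbacks of covers}

Let $D':B'\to C'$ be a cover, $W=W(D')$, and $\omega:(B')^+\to W$ a projection. Let $\psi:C\to C'$ be a homomorphism with $C$ cofree.

\begin{prop}\label{prop:pullback}
The homomorphisms $\psi$ and $D'$ have a pullback $E$, with projections $d:E\to C$ and $e:E\to B'$. It is also their pullback as coalgebra maps. The Hopf algebra $E$ is cofree, and
\begin{equation}\label{eq:PE}
(d,\omega e):P(E)\longrightarrow P(C)\oplus W
\end{equation}
is bijective. If $\psi$ is surjective, then so is $e$.
\end{prop}

\begin{proof}
Write $C=T(U)$ and $C'=T(U')$. By Lemma~\ref{lem:cofree} and the bijection~\eqref{eq:split}, the linear map $(\pr D',\omega)$ induces a coalgebra isomorphism $B'\cong T(U'\oplus W)$. Under this identification, $\omega$ is the projection onto the tensors of length one in $W$. The map $D'$ fixes $T(U')$ and kills all tensors with a factor in $W$.

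Put $E=T(U\oplus W)$. Let $d$ fix $T(U)$ and kill all tensors with a factor in $W$. Define
\[
e(t_0w_1t_1\cdots w_rt_r)=\psi(t_0)\,w_1\,\psi(t_1)\cdots w_r\,\psi(t_r),\qquad t_i\in T(U),\ w_i\in W,
\]
where juxtaposition is concatenation. The coproduct of $t_0w_1t_1\cdots w_rt_r$ is the sum over $i$ of the terms obtained by deconcatenating $t_i$, so $e$ is a coalgebra map. It is surjective if $\psi$ is. Moreover $D'e=\psi d$, and $\omega e$ is the projection onto $W$. This gives the bijection~\eqref{eq:PE}.

Let $f:A\to C$ and $G:A\to B'$ be coalgebra maps with $\psi f=D'G$. By Lemma~\ref{lem:cofree}(a) there is a unique coalgebra map $h:A\to E$ with $dh=f$ and $\omega eh=\omega G$. The maps $eh$ and $G$ agree after composition with $D'$ and with $\omega$, so they are equal by the same lemma. Thus $E$ is a pullback of coalgebras.

The coalgebra maps $s\ot t\mapsto d(s)d(t)$ and $s\ot t\mapsto e(s)e(t)$ now induce a coalgebra map $E\ot E\to E$. By the uniqueness in the pullback property, this product is associative with unit $1$, and $h$ is multiplicative whenever $f$ and $G$ are. So $E$ is a connected bialgebra and a pullback of Hopf algebras.
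\end{proof}

Given also a cover $D:B\to C$, we extend the terminology of Section~\ref{sec:squares}. A lift of $\psi$ is a homomorphism $\Psi:B\to B'$ with $D'\Psi=\psi D$. It is universal if the induced homomorphism $h:B\to E$ is a saturated cover.

\begin{lemma}\label{lem:criterion}
Let $\Psi$ be a lift with $\omega\Psi(W(D))=W$. Suppose that infinitely many terms of some triangular sequence of $B$ lie in $W(D)$ and are killed by $\omega\Psi$. Then $\Psi$ is universal.
\end{lemma}

\begin{proof}
In the coordinates~\eqref{eq:PE}, the restriction of $h$ to $P(B)$ is $(D,\omega\Psi)$. Its image contains $0\oplus W$ and projects onto $P(C)$, so $h$ is a cover. The given terms lie in $W(h)$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $D:B\to C$ and $D':B'\to C'$ be saturated covers. Every homomorphism $\psi:C\to C'$ has an injective lift and a universal lift. It has a surjective lift if and only if it is surjective, and in that case every universal lift is surjective. It has a bijective lift if and only if $\psi(P(C))=P(C')$.
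\end{theorem}

\begin{proof}
Theorem~\ref{thm:saturated}(a), applied to $D'$ and $\psi D$, gives an injective lift.

Take a triangular sequence of $B$ with infinitely many terms in $W(D)$, and divide these terms into two infinite sets. By Proposition~\ref{prop:lift} there is a lift $\Psi$ such that $\omega\Psi$ kills the first set and maps the second onto a generating set of $W$. It is universal by Lemma~\ref{lem:criterion}.

Suppose that $\psi$ is surjective and $\Psi=eh$ is universal. Then $h$ is surjective, being a cover, and $e$ is surjective by Proposition~\ref{prop:pullback}. Hence so is $\Psi$. Conversely, if some lift $\Psi$ is surjective, then $\psi D=D'\Psi$ is surjective, and so is $\psi$.

If $\psi(P(C))=P(C')$, then $\psi D$ is a saturated cover, and Theorem~\ref{thm:saturated}(b) gives a bijective lift. Conversely, a bijective lift maps $P(B)$ onto $P(B')$, so $\psi(P(C))=\psi D(P(B))=D'(P(B'))=P(C')$.
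\end{proof}

By Corollary~\ref{coro:all}, one may take $B=\HSym_\lambda$ and $B'=\SSym$ here for any two cofree Hopf algebras $C$ and $C'$. This includes all quasi-shuffle Hopf algebras of countable semigroups.

\subsection{Lists of permutations}

Write a signed permutation as $\sigma=w_0a_1w_1\cdots a_jw_j$, where the $a_i$ are its negative letters and the $w_i$ are positive, possibly empty, words. Put
\[
[\sigma]=(\st w_0\mid\st w_1\mid\cdots\mid\st w_j).
\]
For example, $[53^-246^-1^-]=(1\mid12\mid\imath\mid\imath)$. Let $\LSym$ be the free module on the nonempty finite lists of possibly empty permutations.

\begin{prop}\label{prop:lists}
The map $\sigma\mapsto[\sigma]$ makes $\LSym$ a quotient Hopf algebra of $\HSym_{-1}$. With the maps induced by $\cald_2$ and $\varphi_2$, it is the pullback of $\varphi_1$ and $\cald_1$. Its element $[1^-]$ is central.
\end{prop}

\begin{proof}
The coproduct of $\HSym_{-1}$ descends to
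\[
\Delta(\pi_0\mid\cdots\mid\pi_j)=\sum_{i=0}^j\ \sum_{\pi_i=uv}(\pi_0\mid\cdots\mid\pi_{i-1}\mid\st u)\ot(\st v\mid\pi_{i+1}\mid\cdots\mid\pi_j).
\]
Identify the coalgebra $\SSym$ with $T(P(\SSym))$, and read each bar as a new letter $[1^-]$. This identifies $\LSym$ with the coalgebra $T(P(\SSym)\oplus\bfk[1^-])$.

By their definitions, $\cald_2(\sigma)$ and $\varphi_2(\sigma)$ depend only on $[\sigma]$. Proposition~\ref{prop:pullback} therefore gives a coalgebra map $g:\LSym\to E_{\varphi_1}$. In the coordinates~\eqref{eq:PE}, it acts on primitive elements by
\[
s+c[1^-]\longmapsto(\cald_1s+cM_{(\vep)},\ \omega s),\qquad s\in P(\SSym),\ c\in\bfk.
\]
This is bijective by~\eqref{eq:split}, so $g$ is bijective by Lemma~\ref{lem:cofree}(b). The composite $\sigma\mapsto g[\sigma]$ is the Hopf algebra homomorphism induced by $\cald_2$ and $\varphi_2$. This proves the first two assertions.

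Each of $1^-\,\overline\star\,\sigma$ and $\sigma\,\overline\star\,1^-$ is obtained by inserting a negative letter into $\sigma$ in all possible places and subtracting its mergers with the negative letters of $\sigma$. The positive letters keep their relative order. So the two products have the same image in $\LSym$.
\end{proof}

In lengths $0,1,2,3,4$ there are $1,2,8,48,384$ signed permutations, and they give only $1,2,5,15,54$ lists.

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:descent}, the preceding results apply to $D=\cald_2^\lambda$ and $D'=\cald_1$. The module $W=W(\cald_1)$ is graded. Replacing a projection $\omega:\SSym^+\to W$ by its degree-preserving part, we may assume that $\omega$ preserves the degree. Each homogeneous component $W_m$ is then the image of the span of the permutations of length $m$, so it is finitely generated.

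Parts (a) and (b) follow from Theorem~\ref{thm:general} and Proposition~\ref{prop:lift}. The parameterization is $\Psi\mapsto\omega\Psi|_{\calx}$.

For (c), prescribe $\omega\Psi$ on $\calx$ as follows. To each term $x$ lying in $\SSym$, assign $\omega(x)$. For each $m\geq1$, assign a finite generating set of $W_m$ to finitely many of the $z_{n,m}$ with $n>m$. To all remaining terms assign $0$. The resulting lift is universal by Lemma~\ref{lem:criterion}. If $\psi$ preserves the degree, so does $\Psi$ by Proposition~\ref{prop:lift}. Suppose that $\psi$ is the identity on $\QSym$. Then $\Psi|_{\SSym}$ and the identity of $\SSym$ have the same composite with $\cald_1$, and the same values under $\omega$ on a triangular sequence. They are equal by Proposition~\ref{prop:lift}.

For (d), the pair $(f,G)$ induces a homomorphism $A\to E_\psi$. Apply Theorem~\ref{thm:saturated}(a) to it and to the saturated cover $\HSym_\lambda\to E_\psi$. If $G$ is a universal lift, then both maps to $E_\psi$ are saturated covers, and Theorem~\ref{thm:saturated}(b) applies.

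For (e), note that $W\subseteq W(\cald_2^\lambda)$ and that $\varphi_2^\lambda$ is the identity on $W$. By Eq.~\eqref{eq:conj}, $\varphi_2^\lambda$ agrees with $p$ on primitive elements, so it kills every $z_{n,m}$ with $m<n$. Hence $\varphi_2^\lambda$ is universal by Lemma~\ref{lem:criterion}. Finally, if some lift of $\varphi_1$ gave a pullback square, then $\HSym_\lambda\cong\LSym$ by Proposition~\ref{prop:lists}. But $\HSym_\lambda$ is a free algebra on infinitely many generators, so its center is $\bfk$, whereas the center of $\LSym$ contains $[1^-]$.
\end{proof}

\end{document}
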